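\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Statement}{Statement}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ls}{\lesssim}
\newcommand{\Step}[1]{\par\medskip{\bf Step #1.}\par\medskip}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}

\begin{document}

{\bf UDC 517.984}

\begin{center}
{\large\bf On uniform equiconvergence with the Fourier integral\\
of spectral expansions of the multidimensional\\
Schr\"odinger operator with a singular potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
Let
\begin{equation}\label{main}
L=-\Delta+q
\end{equation}
be a self-adjoint Schr\"odinger operator in $L_2(\R^d)$, $d\ge2$. The
potential $q$ is real. For $d=2$ it may be a measure; the definition of
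$L$ in this case is recalled in \S\,1. Let $E_\la$ and $E^0_\la$ be the
spectral projections of $L$ and $L_0=-\Delta$ for the ray
$(-\infty,\la]$. Thus $E^0_\la f$ is the partial Fourier integral of $f$
over the ball $|\xi|^2\le\la$. Put $B_\la=E_\la-E^0_\la$. We ask when the
two expansions are equiconvergent uniformly in the whole space:
\begin{equation*}
\lim_{\la\to+\infty}\|B_\la f\|_{L_\infty(\R^d)}=0
\quad\text{for every } f\in L_p(\R^d). \tag{$E_p$}
\end{equation*}

In one dimension such theorems go back to Steklov, Hobson and Haar (see
the survey \cite{Mi}). I.~V.~Sadovnichaya \cite{Sad} proved uniform
equiconvergence on a segment for all $f\in L_2$ and all potentials
$q\in W_2^{-1}$. Other pairs of spaces are treated in \cite{DM,SS}.
V.~A.~Il'in \cite{Il} obtained equiconvergence on the whole line for
uniformly locally summable potentials.

For $d\ge2$ even the localization principle fails in $L_2$, and the
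theory of Levitan, Il'in and their successors deals with Riesz means or
with sufficiently smooth $f$ (see \cite{AIN}, and \cite{AF} for singular
potentials). The closest result that I know for ordinary partial sums of
arbitrary $L_2$ functions is due to A.~M.~Minkin and L.~A.~Shuster (see
\cite{Mi}). It concerns $(-\Delta)^n+q$ on a torus and requires $2n>d+3$,
which excludes \eqref{main}. Complete asymptotics of the kernel of
$E_\la$ at fixed points are known for smooth potentials that are
compactly supported (Popov and Shubin, Vainberg), or periodic or suitably
almost periodic (Parnovski and Shterenberg); see \cite{GPS}. For singular
potentials the diagonal of this kernel is studied in \cite{FS,HZ}.

We prove that the equiconvergence theorem does extend beyond dimension
one, with no summation method and no smoothness of $f$, and we find how
far it extends.
\begin{itemize}
\item For $d=2$ and $1<p\le2$, property $(E_p)$ holds for every potential
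that is uniformly locally in $L_{p'}$, $p'=p/(p-1)$. No decay is needed.
Measures such as $\delta$-interactions on curves may be added, and we
find the exact condition on the local singularities of a measure of
constant sign (Theorem 1). For $p=1$ the exact condition on the modulus
of continuity of $q$ is the Dini--Lipschitz one (Theorem 2).
\item For $d=3$, property $(E_2)$ holds if $|q(x)|\le v(|x|)$ with a
nonincreasing $v\in L_2(0,\infty)$. For $q=\pm v(|x|)$ this condition is
necessary (Theorem 3).
\item For $d\ge4$, the only locally square summable potential with
property $(E_2)$ is $q=0$ (Theorem 4).
\end{itemize}
Theorem 5 gives a version for eigenfunction series in an arbitrary
bounded plane domain.

\vskip 1cm
{\bf \S 1. Preliminary results.}
\medskip

We write $\|\cdot\|_p$ for the norm in $L_p$, $\|\cdot\|_{p_1\to p_2}$ for
operator norms, and $U(x,r)$ for the ball with centre $x$ and radius $r$.
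We put $R=R(z)=(L-z)^{-1}$ and $R_0=R_0(z)=(L_0-z)^{-1}$. The notation
$X\ls Y$ means $X\le CY$ with $C$ independent of $\la$, $z$, $f$ and the
space variables. By the spectral theorem,
\begin{equation}\label{inv}
R(z)-R_0(z)=\int_\R (s-z)^{-2}B_s\,ds
\end{equation}
if $z$ is nonreal or lies to the left of both spectra.

Let $\la=\rho^2$, $\rho>0$. For $z=\la e^{i\vartheta}$, $0<\vartheta<2\pi$,
put
$$
\zeta=\rho e^{i\vartheta/2},\qquad \kappa=\Im\zeta,\qquad
\tau=|z-\la|=2\rho\kappa,\qquad N=\rho/\kappa=2\la/\tau\ge1 .
$$
For real $s$ we have $|s-z|^2=(s-\la)^2+s\tau^2/\la$, and
$|s-z|\ge\la/2$ if $|s|\le\la/2$. Hence
\begin{equation}\label{dist}
\tau+|s-\la|\ls|s-z|\qquad(s\ge-\la/2).
\end{equation}
In particular, $\|R(z)\|_{2\to2}\ls\tau^{-1}$ if $L\ge-\la/2$.

Given $0<T\le\la$, let $\Gamma=\{|z|=\la,\ \tau\ge T\}$, oriented
counterclockwise, and let $z_*$ be the end of $\Gamma$ in the upper
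half-plane. Let $m$ be the measure $dz/(2\pi i)$ on $\Gamma$ plus an atom
of mass $\Im z_*/\pi$ at $z_*$. Treating the halves $\Re z\ge0$ and
$\Re z<0$ separately, we see that for a nonincreasing $h\ge0$
\begin{equation}\label{int}
\int_\Gamma h(\tau)\,|dz|\ls\int_T^{2\la}h(\tau)\,d\tau,\qquad
\int h(\tau)\,d|m|\ls Th(T)+\int_T^{2\la}h(\tau)\,d\tau .
\end{equation}
The idea of stopping the contour short of the spectrum is Pleijel's
\cite{Pl}. We use it in the following form.

\begin{Statement}
If $L\ge-\la/2$, then
$$
E_\la=-\int R(z)\,dm(z)+T^2R(z_*)\,b(L)\,R(z_*),
$$
where the function $b$ is bounded by an absolute constant.
\end{Statement}

\begin{proof}
Put $e(s)=\mathbf 1_{s\le\la}-\int(z-s)^{-1}dm(z)$. We need
$|e(s)|\ls T^2|s-z_*|^{-2}$ for $s\ge-\la/2$. The ends of $\Gamma$ are
equidistant from $s$, so $\int_\Gamma(z-s)^{-1}dz$ is $i$ times the
increment of $\arg(z-s)$. Thus $|e(s)|\le3$, which suffices for
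$|s-\la|\le2T$. For $|s-\la|>2T$, Cauchy's formula gives
$$
e(s)=\frac1{2\pi i}\int_{|z|=\la,\ \tau<T}
\Big(\frac1{z-s}-\frac1{z_*-s}\Big)dz=O(T^2|s-z_*|^{-2}).\qedhere
$$
\end{proof}

The operator $R_0(z)$ is convolution with $G_z(|x|)$, where
$$
G_z(r)=\frac i4\Big(\frac{\zeta}{2\pi r}\Big)^{d/2-1}H^{(1)}_{d/2-1}(\zeta r),
\qquad \zeta^2=z,\quad \Im\zeta>0 .
$$
We use the standard asymptotics of the Hankel functions:
\begin{equation}\label{as}
G_z(r)=c_d\,\zeta^{(d-3)/2}r^{-(d-1)/2}e^{i\zeta r}
\big(1+O(|\zeta r|^{-1})\big),\qquad |\zeta r|\ge1,\quad c_d\ne0 .
\end{equation}
For $d=3$ we have $G_z(r)=e^{i\zeta r}/(4\pi r)$. For $d=2$ we have
$G_z(r)=e^{i\zeta r}A(\zeta r)$, where $A(w)=O(|w|^{-1/2})$ and
$A'(w)=O(|w|^{-3/2})$ for $|w|\ge1$, $\Im w\ge0$, and $A$ has a
logarithmic singularity at zero. So for $d=2$ and $|z|=\la$,
\begin{equation}\label{k}
\begin{gathered}
|G_z(r)|\ls k(r)e^{-\kappa r/2},\qquad
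k(r):=\min\{(\rho r)^{-1/4},(\rho r)^{-1/2}\}\,e^{-\kappa r/2},\\
\|k\|_{L_2(\R^2)}\ls\tau^{-1/2}.
\end{gathered}
\end{equation}
The last bound does not grow with $\la$. This is what distinguishes the
plane from higher dimensions.

A real locally finite measure $q$ on $\R^2$ is called a \emph{Kato
measure} if
$$
\lim_{\delta\to0}\ \sup_x\int_{U(x,\delta)}\ln\frac1{|x-y|}\,d|q|(y)=0 .
$$
In this case $\eta(a):=\sup_x\int G_{-a^2}(|x-y|)\,d|q|(y)\to0$ as
$a\to+\infty$. By the Schur test, the kernel $G_{-a^2}>0$ defines an
operator of norm at most $\eta(a)$ in $L_2(|q|)$. Equivalently (see
\cite{BEKS,SV}),
\begin{equation}\label{tr}
\int|u|^2d|q|\le\eta(a)\big(\|\nabla u\|_2^2+a^2\|u\|_2^2\big),
\qquad u\in W_2^1(\R^2).
\end{equation}
The trace of $u$ in $L_2(|q|)$ is defined here by continuity, and for
continuous $u$ it is the usual restriction. The form
$\|\nabla u\|_2^2+\int|u|^2dq$ is therefore closed and semibounded on
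$W_2^1$, and $L$ is the operator of this form. Let $C_b$ denote the space
of bounded continuous functions.

\begin{Statement}
If $q$ is a Kato measure on $\R^2$, then $R(z)$ is bounded from $L_2$ to
$C_b$. For $z$ outside both spectra, $u=R(z)f$ satisfies
\begin{equation}\label{LS}
u=R_0(z)f-G_z*(uq)
\end{equation}
everywhere. For $1\le p\le2$ the projections $E_\la$ extend to bounded
operators $L_p\to C_b$, uniformly on each ray $\la\le\la_1$.
\end{Statement}

\begin{proof}
Take $a$ with $\eta(a)\le1/2$. The operator $u\mapsto G_{-a^2}*(uq)$ is a
contraction of $X=C_b\cap L_2(|q|)$, and it maps $X$ into $W^1_2$ by
\eqref{tr}. Also $R_0(-a^2)$ is bounded from $L_2$ to $X\cap W_2^1$. So
for $z=-a^2$ equation \eqref{LS} has a solution in $X\cap W_2^1$. This
solution satisfies $(L+a^2)u=f$ in the sense of forms. Hence the domain
of $L$ is continuously embedded in $C_b$. For general $z$, \eqref{LS}
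follows from $(-\Delta-z)u=f-uq$. By duality and interpolation $R(-a^2)$
maps $L_p$ to $L_2$, and it remains to write
\begin{equation}\label{low}
E_\la=R(-a^2)\,(L+a^2)^2E_\la\,R(-a^2).\qedhere
\end{equation}
\end{proof}

\vskip 1cm
{\bf \S 2. Main theorem.}
\medskip

\begin{Theorem}
Let $d=2$, $1<p\le2$ and $q=V+\mu$, where $V$ is a real function with
$\sup_x\|V\|_{L_{p'}(U(x,1))}\le M$ and $\mu$ is a real measure.

{\rm(a)} Suppose that
\begin{equation}\label{mu}
|\mu|(U(x,r))\le M\min\{r^{2/p},r\}\qquad(x\in\R^2,\ r>0).
\end{equation}
Then $(E_p)$ holds. Moreover,
\begin{gather}
\|B_\la f\|_\infty\le C_{p,M}\|f\|_p\qquad(\la\in\R),\label{B}\\
\|B_\la f\|_\infty\le C_{\theta,M}\,\la^{-\theta/2}\|f\|_{W_2^\theta}
\qquad(\la\ge1,\ 0<\theta<1/2).\label{rate}
\end{gather}

{\rm(b)} Conversely, let $\mu$ be a Kato measure of constant sign. If
$(E_p)$ holds, then $|\mu|(U(x,r))\le Cr^{2/p}$ for all $x$ and $r\le1$.
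\end{Theorem}

{\bf Remarks.} 1. For a finite Kato measure $\mu$ of constant sign the
theorem is a criterion. For example, the potential
$\pm|x|^{-\alpha}\mathbf 1_{|x|<1}$, $0<\alpha<2$, has property $(E_p)$
exactly when $\alpha\le2/p'$. So the exponent $p'$ cannot be lowered. I do
not know the exact condition on $\mu$ at large scales.

2. For $p=2$, condition \eqref{mu} admits the Coulomb potential $Z/|x|$
and $\delta$-interactions of bounded strength on Lipschitz graphs.

3. The order in \eqref{rate} is exact. For $q\equiv1$ the operator
$-B_\la$ is the Fourier multiplier of the annulus $\la-1<|\xi|^2\le\la$,
whose area is $\pi$.

4. The two expansions of $f$ have the same set of convergence. Hence
pointwise theorems on circular Fourier integrals, such as the almost
everywhere localization principle in $L_2$ \cite{CS}, hold for all these
operators.

\medskip
{\bf Proof of Theorem 1.} In Steps 1--5 we assume \eqref{mu}, and the
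constants depend only on $p$, $M$ and $\theta$. The assumptions for $p$
imply those for $p=2$, with $M$ multiplied by an absolute constant. We
have $|q|(U(x,r))\ls r+r^2$, so $q$ is a Kato measure and
$\eta(a)\ls1/a$ for $a\ge1$. By \eqref{tr}, for a large
$\la_1=\la_1(M)$ we have $L\ge-\la_1/2$, and $\|(L+\la_1)^{1/2}u\|_2$ is
equivalent to $\|u\|_{W_2^1}$.

A large number $T=T(M)\ge1$ will be fixed in Steps 1 and 2, and we take
$\la_1\ge T$. In Steps 1--4, $\la\ge\la_1$, $z\in\Gamma$,
$f\in L_p\cap L_2$, $u=R(z)f$ and $u_0=R_0(z)f$. For a nonincreasing
$h\ge0$, integration over the level sets gives
\begin{equation}\label{cake}
\int h(|x-y|)\,d|\mu|(y)\ls\int_0^\infty h(r)r^{\gamma-1}dr
\qquad\text{for }\gamma=1\text{ and }\gamma=2/p .
\end{equation}

\Step{1 (the basic inequality)}
{\it If $T$ is large, then $|u(x)-u_0(x)|\ls I_1(x)+I_2(x)$, where
$$
I_1(x)=\int k(|x-y|)|u_0(y)|\,d|\mu|(y),\qquad
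I_2(x)=\int k(|x-y|)|V(y)u(y)|\,dy .
$$}
By \eqref{cake} with $\gamma=1$,
\begin{equation}\label{small}
\sup_x\int k(|x-w|)\,d|\mu|(w)\ls(\rho\kappa)^{-1/2}\ls\tau^{-1/2}.
\end{equation}
Put $r=|x-y|$, $r_1=|x-w|$, $r_2=|w-y|$. Since $r_1+r_2\ge r$,
\eqref{k} gives $|G_z(r_1)|k(r_2)\ls k(r)\,k(\min\{r_1,r_2\})$. Therefore
$$
\int|G_z(|x-w|)|\,k(|w-y|)\,d|\mu|(w)\ls\tau^{-1/2}k(|x-y|).
$$
Let $Kh=G_z*(h\mu)$. For large $T$, the operator $K$ has norm at most
$1/2$ in $C_b$. Also the series
$F(\cdot,y)=\sum_{n\ge0}(-K)^nG_z(|\cdot-y|)$ converges absolutely off
the point $y$, and $|F(x,y)|\ls k(|x-y|)$. Equation \eqref{LS} can be
written as $(I+K)(u-u_0)=-G_z*(u_0\mu+Vu)$. Hence
$$
u(x)-u_0(x)=-\int F(x,y)u_0(y)\,d\mu(y)-\int F(x,y)V(y)u(y)\,dy .
$$
Fubini's theorem applies here because $u$ and $u_0$ are bounded.

\Step{2 (estimate of the resolvent)}
{\it If $T$ is large, $p_1\le2\le p_2$ and $1/p_1-1/p_2\le1/2$, then
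\begin{equation}\label{res}
\|R(z)\|_{p_1\to p_2}+\|R_0(z)\|_{p_1\to p_2}\ls\tau^{-1+1/p_1-1/p_2}.
\end{equation}}
The level sets of $\min\{k(|x-\cdot|),k(1)\}$ are discs of radius at least
$1$. The integral of $V^2$ over such a disc is at most a constant times
its area. Thus
\begin{equation}\label{far}
\int_{|y-x|>1}k(|x-y|)^2V(y)^2\,dy\ls\|k\|_2^2\ls\tau^{-1}.
\end{equation}
Splitting $I_2$ at $|y-x|=1$ and applying the Cauchy--Schwarz inequality,
we get $I_2\ls\tau^{-1/2}(\|u\|_\infty+\|u\|_2)$. Further,
$I_1\ls\|u_0\|_\infty\ls\tau^{-1/2}\|f\|_2$ by \eqref{small} and
\eqref{k}, and $\|u\|_2\ls\tau^{-1}\|f\|_2$. So Step 1 gives
$$
\|u\|_\infty\ls\tau^{-1/2}\|f\|_2+T^{-1/2}\|u\|_\infty .
$$
We know that $\|u\|_\infty<\infty$, so for large $T$ the last term is
absorbed. This proves \eqref{res} for $(p_1,p_2)=(2,\infty)$. Duality
gives the case $(1,2)$, and the case $(2,2)$ follows from \eqref{dist}.
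The Riesz--Thorin theorem gives the rest.

\Step{3 (estimate of the first term)}
{\it We have $I_1\ls\tau^{-1}N^{-1/(2p')}\ln(2N)\,\|f\|_p$.}
\medskip

Put $S_j=\sup_x\int k(|x-y|)^j\,d|\mu|(y)$. By \eqref{cake} with
$\gamma=2/p$ and the substitution $t=\kappa r$,
$$
S_1\ls\kappa^{-2/p}N^{-1/2},\qquad S_2\ls\kappa^{-2/p}N^{-1}\ln(2N).
$$
Consider $R_0(z)$ as an operator with values in $L_2(|\mu|)$. On $L_1$ its
norm is $\ls S_2^{1/2}$ by Minkowski's inequality. On $L_2$ its norm is
$\ls(S_1/\tau)^{1/2}$. Indeed, its product with its adjoint has kernel
$\Im G_z(|x-y|)/\Im z$. If $\Re z\ge0$, then $|\Im z|\ge\tau/\sqrt2$, and
we apply the Schur test to this kernel. If $\Re z<0$, then
$\|k\|_1\ls\la^{-1}\ls\tau^{-1}$, and we apply it to $G_z$ itself.

By the Cauchy--Schwarz inequality and interpolation,
$$
I_1\le S_2^{1/2}\|u_0\|_{L_2(|\mu|)}\ls S_2^{1/p}(S_1/\tau)^{1/p'}\|f\|_p .
$$
The claim follows, since $\tau\kappa^{-2}=2N$.

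\Step{4 (estimate of the second term and proof of \eqref{B})}
{\it With $\eps=1/(4p')$ we have
$I_2\ls\tau^{-1}(\tau^{-\eps}+N^{-\eps})\|f\|_p$.}
\medskip

By \eqref{far} and \eqref{res}, the region $|y-x|>1$ contributes
$\ls\tau^{-1/2}\|u\|_2\ls\tau^{-1-1/p'}\|f\|_p$. In $U(x,1)$ we use
H\"older's inequality with exponents $p'$, $n_1$, $n_2$, where
$1/n_1=1/2-\eps$ and $1/n_2=1/2-3\eps$. Since $n_1<4$, we have
$\|k\|_{n_1}\ls\kappa^{-2/n_1}N^{-1/2}$. Since $1/p-1/n_2=1/n_1$,
\eqref{res} gives $\|u\|_{n_2}\ls\tau^{-1+1/n_1}\|f\|_p$. The product of
these bounds is $\ls\tau^{-1}N^{-\eps}\|f\|_p$, as claimed.

Together with Steps 1 and 3 this shows that
$$
\|R(z)-R_0(z)\|_{p\to\infty}\ls
\tau^{-1}\big(\tau^{-\eps}+(\tau/\la)^{\eps}\big).
$$
By \eqref{int}, the integral of the right side against $|m|$ is bounded
uniformly in $\la$. Apply Statement 1 to $L$ and to $L_0$ and subtract.
The remainder for $L$ has norm
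$\ls T^2\|R(z_*)\|_{2\to\infty}\|R(z_*)\|_{p\to2}\ls1$, and the same holds
for $L_0$. This proves \eqref{B} for $\la\ge\la_1$. For $\la<\la_1$ it
follows from \eqref{low} with $a^2=\la_1$ and from \eqref{res}.

\Step{5 (equiconvergence and its rate)}
{\it If $\la_1\le b\le\la/2$ and $g=E_bg$, then
$\|B_\la g\|_\infty\ls(b/\la)^{1/4}\|g\|_2$.}
\medskip

Put $g_n=L^ng$. Then $\|g_n\|_2\le b^n\|g\|_2$ and
$\|\nabla g_n\|_2\ls b^{1/2}\|g_n\|_2$. So \eqref{tr} with $a=b^{1/2}$
gives $\|g_n\|_{L_2(|q|)}\ls b^{n+1/4}\|g\|_2$. The inequality dual to
\eqref{tr} gives
$$
\|\widehat{hq}\|_{L_2(|\xi|\le2a)}\ls a^{1/2}\|h\|_{L_2(|q|)}\qquad(a\ge1).
$$
Iterating the identity
$|\xi|^2\widehat g_n=\widehat g_{n+1}-\widehat{g_nq}$, we find that
$\widehat g=-\sum_{n\ge0}|\xi|^{-2n-2}\,\widehat{g_nq}$ in $L_2$ on each
annulus $a\le|\xi|\le2a$ with $a^2\ge2b$. The $L_1$ norm of $\widehat g$
on this annulus is therefore $\ls a^{-1/2}b^{1/4}\|g\|_2$. Since
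$B_\la g=g-E^0_\la g$, summation over $a=2^j\rho$, $j\ge0$, proves the
claim.

Now let $b_j=2^j\la_1$, $f_0=E_{b_0}f$ and $f_j=(E_{b_j}-E_{b_{j-1}})f$
for $j\ge1$. The estimate
$\|f_j\|_2\ls b_j^{-\theta/2}\|f\|_{W_2^\theta}$ holds for $\theta=0$ and
$\theta=1$, and hence for $0<\theta<1$. By the claim and \eqref{B} with
$p=2$,
$$
\|B_\la f\|_\infty\ls\sum_j\min\{1,(b_j/\la)^{1/4}\}\,b_j^{-\theta/2}
\|f\|_{W_2^\theta}\ls\la^{-\theta/2}\|f\|_{W_2^\theta}
$$
for $0<\theta<1/2$. This is \eqref{rate}. Since $C_0^\infty$ is dense in
$L_p$, \eqref{B} and \eqref{rate} imply $(E_p)$.

\Step{6 (necessity)}
Assume the hypotheses of (b). By Statement 2 and the Banach--Steinhaus
theorem, $\sup_\la\|B_\la\|_{p\to\infty}<\infty$. Let $z=-a^2$ with $a$
large, $f=\mathbf 1_{U(x,1/a)}$, $u=R(z)f$ and $u_0=R_0(z)f$. By
\eqref{inv}, $\|u-u_0\|_\infty\ls a^{-2-2/p}$. By \eqref{LS},
$$
\|G_z*(u_0q)\|_\infty\le(1+\eta(a))\|u-u_0\|_\infty\ls a^{-2-2/p}.
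$$
We have $0\le u_0\le a^{-2}$ and $\int_{U(x,r)}|V|\ls r^{2/p}+r^2$. So
$G_z*(u_0V)$ obeys the same bound, and therefore so does $G_z*(u_0\mu)$.
By scaling, $u_0(y)\ge ca^{-2}$ and $G_z(|x-y|)\ge c$ for $y\in U(x,1/a)$,
with an absolute $c>0$. As $\mu$ has constant sign, evaluation at $x$
gives $|\mu|(U(x,1/a))\ls a^{-2/p}$. The remaining radii $r\le1$ are
handled by covering. Theorem 1 is proved.

\vskip 1cm
{\bf \S 3. The case of summable functions.}
\medskip

Let $\omega\not\equiv0$ be a modulus of continuity, that is, a
continuous, nondecreasing, subadditive function with $\omega(0)=0$. Let
$C^\omega$ be the Banach space of bounded real functions on $\R^2$ with
$|q(x)-q(y)|\le C\omega(|x-y|)$.

\begin{Theorem}
Let $d=2$. If $\omega(\delta)\ln(1/\delta)=O(1)$ as $\delta\to0$, then
$(E_1)$ holds for every $q\in C^\omega$, and the kernels of $B_\la$ are
bounded uniformly in $x$, $y$ and $\la$. Otherwise $(E_1)$ fails for some
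$q\in C^\omega$ with compact support.
\end{Theorem}

{\bf Proof.} Let $q$ be bounded, $T=1$ and $\la\ge4+2\|q\|_\infty$. The
identity $R=R_0-R_0qR$, \eqref{k} and duality show that the norms of $R$
and $R_0$ from $L_2$ to $L_\infty$ and from $L_1$ to $L_2$ are
$\ls\tau^{-1/2}$. In the expansion $R=R_0-R_0qR_0+R_0qRqR_0$ the last two
terms therefore have norms $\ls\tau^{-1}$ and $\ls\tau^{-2}$ from $L_1$ to
$L_\infty$. Statement 1 gives
\begin{equation}\label{born}
\|B_\la-J_\la[q]\|_{1\to\infty}=O(1),\qquad
J_\la[q]:=\frac1{2\pi i}\int_\Gamma R_0qR_0\,dz .
\end{equation}
With $r,r_1,r_2$ as in \S\,2, the operator $R_0qR_0$ has the continuous
kernel $j_z(x,y)=\int G_z(r_1)G_z(r_2)q(w)\,dw$.

\Step{1 (sufficiency)}
{\it With absolute constants,
\begin{equation}\label{two}
\|J_\la[q]\|_{1\to\infty}\ls\|q\|_\infty\ln\la,\qquad
\|J_\la[q]\|_{1\to\infty}\ls\|q\|_\infty+\frac{\ln\la}\rho\|\nabla q\|_\infty .
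\end{equation}}
The first bound follows from $|j_z|\ls\|q\|_\infty/\tau$. For the second,
put $r_0=2r+2/\rho$. The region $r_1\le r_0$ contributes to $j_z$ at most
a constant times
$$
\|q\|_\infty\,\rho^{-1}e^{-\kappa r}\int_{r_1\le r_0}(r_1r_2)^{-1/2}dw
\ls\|q\|_\infty\,\rho^{-1}r_0\,e^{-\kappa r}.
$$
In the region $r_1>r_0$ use polar coordinates centred at $x$, and let a
prime denote $\partial/\partial r_1$. Here $r_2\ge r_1/2\ge1/\rho$, and the
phase $\Phi=r_1+r_2$ satisfies $\Phi'\ge1$ and $|\Phi''|\ls1/r_1$. The
radial integral equals $\int_{r_0}^\infty e^{i\zeta\Phi}\Phi'Q\,dr_1$,
where $Q=r_1A(\zeta r_1)A(\zeta r_2)q/\Phi'$. We have
$$
|Q|\ls\rho^{-1}\|q\|_\infty,\qquad
|Q'|\ls\rho^{-1}\big(\|\nabla q\|_\infty+\|q\|_\infty/r_1\big).
$$
Integrating by parts once and adding the two regions, we obtain
$$
|j_z(x,y)|\ls\|q\|_\infty\Big(\frac r\rho\,e^{-\tau r/(2\rho)}
+\frac1\la\ln\frac{4\la}\tau\Big)+\frac{\|\nabla q\|_\infty}{\rho\tau}.
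$$
Now \eqref{int} gives the second bound in \eqref{two}.

For $q\in C^\omega$ let $q_1$ be its mollification at scale $1/\rho$. Then
$\|q-q_1\|_\infty+\rho^{-1}\|\nabla q_1\|_\infty\ls\omega(1/\rho)$. Apply
the first bound to $q-q_1$ and the second to $q_1$. By \eqref{born},
$$
\|B_\la\|_{1\to\infty}\ls1+\omega(1/\rho)\ln\rho .
$$
Equiconvergence for $f\in C_0^\infty$ is known from Theorem 1. The first
assertion follows.

\Step{2 (sharpness)}
The kernel of $J_\la[q]$ at $x=y=0$ is the linear functional
$$
\ell_\la(q)=\int q(w)W(|w|)\,dw,\qquad
W(r)=\frac1{2\pi i}\int_\Gamma G_z(r)^2dz .
$$
Insert \eqref{as} and use $dz=2\zeta\,d\zeta$. The ends of $\Gamma$
correspond to $\zeta=\pm\rho+O(1/\rho)$, and the leading term is
integrated exactly. The error in \eqref{as} contributes
$\ls(\rho r)^{-2}\int_0^\infty e^{-\tau r/\rho}d\tau$. Hence
$$
W(r)=c\,r^{-2}\sin2\rho r+O(\rho^{-1}r^{-3}),\qquad 1/\rho\le r\le1,\quad c\ne0 .
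$$
Let $\rho=\pi n$. Put $q_n(w)=\sin2\rho|w|$ for $1/n\le|w|\le1$ and
$q_n(w)=0$ elsewhere. Then $\ell_\la(q_n)=\pi c\ln n+O(1)$, while
$\|q_n\|_{C^\omega}\ls1/\omega(1/\rho)$ by subadditivity.

If $\omega(\delta)\ln(1/\delta)$ is unbounded as $\delta\to0$, the
functionals $\ell_\la$ thus have unbounded norms on the subspace of
$C^\omega$ of functions vanishing for $|w|\ge1$. By the Banach--Steinhaus
theorem, $\ell_\la(q)$ is unbounded for some $q$ in this subspace. By
\eqref{born}, the norms $\|B_\la\|_{1\to\infty}$ are unbounded for this
$q$, and so $(E_1)$ fails. Theorem 2 is proved.

\vskip 1cm
{\bf \S 4. The case of dimension three and higher.}
\medskip

\begin{Theorem}
Let $d=3$, and let $v\ge0$ be a nonincreasing function on $(0,\infty)$.

{\rm(a)} If $|q(x)|\le v(|x|)$ and $\|v\|_{L_2(0,\infty)}\le M$, then
$(E_2)$ holds and $\|B_\la\|_{2\to\infty}\le C_M$ for all $\la$.

{\rm(b)} If $q(x)=\pm v(|x|)$ is locally square summable and $(E_2)$
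holds, then $v\in L_2(0,\infty)$.
\end{Theorem}

\begin{Theorem}
Let $d\ge4$, $q\in L_{2,\rm loc}(\R^d)$, and let $L$ be any self-adjoint
extension of the operator $-\Delta+q$ defined on $C_0^\infty$. If $(E_2)$
holds, then $q=0$.
\end{Theorem}

Thus in $\R^3$ the potential $(1+|x|)^{-\alpha}$, $\alpha\ge0$, has
property $(E_2)$ exactly when $\alpha>1/2$. In both parts of Theorem 3 we
have $q\in L_2+L_\infty$, so $L$ is self-adjoint and semibounded on
$W_2^2\subset C_b$.

\medskip
{\bf Proof of Theorem 3(a).} The constants now depend only on $M$. The
contour must come closer to the spectrum than in \S\,2. We take
$T=T_0/\rho$ with a large $T_0=T_0(M)$. Choose $\la_1=\la_1(M)$ so that
$L\ge-\la/2$ and $T\le\la$ for $\la\ge\la_1$, and let $\la\ge\la_1$. We
use the norm of Agmon and H\"ormander \cite{AH} in its translation
invariant form
$$
[u]=\sup_{x,\,r}\ r^{-1/2}\|u\|_{L_2(U(x,r))}.
$$
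Integration over the level sets of $v^2$ gives $\|qu\|_2\le M[u]$. In
particular,
\begin{equation}\label{st}
\sup_x\int\frac{q(y)^2}{|x-y|^2}\,dy\ls1 .
\end{equation}

\Step{1 (estimate of the resolvent)}
{\it For $z\in\Gamma$,
\begin{equation}\label{AH}
[R(z)f]\ls(\rho\tau)^{-1/2}\|f\|_2,\qquad
\|R(z)f\|_\infty\ls(\rho/\tau)^{1/2}\|f\|_2 .
\end{equation}}
Consider first $R_0$. The second bound holds because
$\|G_z\|_2^2=(8\pi\kappa)^{-1}$. For the first, split $\widehat f$ into
three parts supported in the cones $3\xi_l^2\ge|\xi|^2$, and take, say,
$l=1$. Fix $\xi_2,\xi_3$. Using \eqref{dist} and, where $|\xi|\ge\rho/2$,
the variable $|\xi|^2$, we get
$$
\int_{3\xi_1^2\ge|\xi|^2}\frac{d\xi_1}{\big||\xi|^2-z\big|^2}
\ls\frac\rho{\la^2}+\frac1{\rho\tau}\ls\frac1{\rho\tau}.
$$
By the Cauchy--Schwarz inequality and Plancherel's theorem, this part of
$R_0f$ has $L_2$ norm $\ls(\rho\tau)^{-1/2}\|f\|_2$ on every plane
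$x_1={\rm const}$. A ball of radius $r$ lies in a slab of width $2r$, so
\eqref{AH} holds for $R_0$.

It follows that $\|qR_0\|_{2\to2}\le1/2$ on $\Gamma$ if $T_0$ is large.
The formula $R=R_0(I+qR_0)^{-1}$ now gives \eqref{AH} for $R$.

\Step{2 (estimate of the contour integral)}
{\it For every $x$ we have
$\int_\Gamma|(R_0qRf)(x)|\,|dz|\ls\|f\|_2$.}
\medskip

By \eqref{st} the integrand is $\ls\tau^{-1}\|f\|_2$, which alone would
lose a logarithm. We remove the loss by orthogonality. Put
$\sigma_l=2^lT$ for $0\le l\le n$, where $\la<\sigma_n\le2\la$. Write
$f=\sum_{l=0}^nf_l$, where $f_l$ is the spectral component of $f$, with
respect to $L$, on the set $\sigma_l\le|s-\la|<2\sigma_l$. Here the lower
restriction is omitted for $l=0$ and the upper one for $l=n$.

Choose $z_l\in\Gamma$ with $|z_l-\la|=\sigma_l$. By \eqref{dist},
$|s-z_l|/|s-z|\ls\sigma_l/(\sigma_l+\tau)$ on the spectral support of
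$f_l$. Since $R(z)f_l=R(z_l)(L-z_l)R(z)f_l$, \eqref{AH} gives
$$
[R(z)f_l]\ls(\sigma_l/\rho)^{1/2}(\sigma_l+\tau)^{-1}\|f_l\|_2 .
$$
For $j\in\mathbb Z$ let $a_j$ be $2^{-j}$ times the $L_2$ norm of $q$ on
the shell $2^j\le|y-x|<2^{j+1}$. Then $\sum a_j^2\ls1$ by \eqref{st}, and
$$
|(R_0qRf)(x)|\ls\sum_{j,l}e^{-2^j\tau/(2\rho)}a_j2^{j/2}\,[R(z)f_l].
$$
By \eqref{int}, the integral over $\Gamma$ is
$\ls\sum_{j,l}a_j\|f_l\|_2\,\Psi(2^{j+l}T/\rho)$, where
$$
\Psi(t)=t^{1/2}\int_0^\infty\frac{e^{-ts/2}}{1+s}\,ds
\ls\min\{t^{1/4},t^{-1/2}\}.
$$
The matrix $\Psi(2^{j+l}T/\rho)$ has uniformly bounded row and column
sums. Since $\sum\|f_l\|_2^2=\|f\|_2^2$, the Schur test proves the claim.

Now apply Statement 1 to $L$ and $L_0$, and recall that $R-R_0=-R_0qR$.
The atom of $m$ contributes $\ls T\cdot T^{-1}\|f\|_2$. By \eqref{AH}, the
remainders contribute
$\ls T^2(\rho/T)^{1/2}T^{-1}\|f\|_2=T_0^{1/2}\|f\|_2$. So
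$\|B_\la\|_{2\to\infty}\ls1$ for $\la\ge\la_1$. For $\la<\la_1$ use
$E_\la=E_{\la_1}E_\la$. If $f\in W_2^2$, both expansions converge to $f$ in
$W_2^2$, and hence uniformly. By density, $(E_2)$ follows.

\medskip
The two negative results rest on one identity.

\begin{Statement}
Let $q\in L_{2,\rm loc}(\R^d)$, and let $L$ be a self-adjoint extension of
$(-\Delta+q)|_{C_0^\infty}$ with property $(E_2)$. Then
$C_0:=\sup_{s\in\R}\|B_s\|_{2\to\infty}<\infty$. For nonreal $z$ and
$\psi\in C_0^\infty$,
\begin{equation}\label{id}
R_0(z)(q\psi)=-\int_\R(s-z)^{-2}B_s(L-z)\psi\,ds .
\end{equation}
\end{Statement}

\begin{proof}
The sets $\{f:\|B_sf\|_\infty\le1\text{ for all }s\ge n\}$ are closed,
convex and symmetric, and they cover $L_2$. By Baire's theorem one of them
contains a ball centred at zero. For this $n$ the operator $E_n$ is
bounded from $L_2$ to $L_\infty$, and $E_s=E_nE_s$ for $s\le n$. So
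$C_0<\infty$. Finally, $(R-R_0)(L-z)\psi=-R_0(q\psi)$, and we apply
\eqref{inv}.
\end{proof}

We test \eqref{id} on incoming spherical waves. Let $r=|y-x|$ and
$\chi\in C_0^\infty(\R^d\setminus\{x\})$. For $\psi=e^{-i\zeta r}\chi$ and
$z=\zeta^2$,
\begin{equation}\label{wave}
(L-z)\psi=e^{-i\zeta r}\Big(2i\zeta\,\partial_r\chi
+i\zeta\frac{d-1}r\chi-\Delta\chi+q\chi\Big).
\end{equation}

{\bf Proof of Theorem 4.} Fix $x$ and $\chi$, take $\zeta=\rho+i$, and let
$\rho\to\infty$. Then $\|(L-z)\psi\|_2=O(\rho)$ and $\Im z=2\rho$. So
\eqref{id} gives $\|R_0(q\psi)\|_\infty=O(1)$. The function $R_0(q\psi)$
is continuous near $x$, and by \eqref{as} its value at $x$ is
$$
c_d\,\zeta^{(d-3)/2}\Big(\int q(y)\chi(y)|y-x|^{-(d-1)/2}dy+O(1/\rho)\Big).
$$
Since $d>3$, the integral vanishes for every $\chi$. Hence $q=0$.

\medskip
{\bf Proof of Theorem 3(b).} Here $B_s$ maps $L_2$ into $C_b$, and
\eqref{id} holds at every point. Write $(B_sg)(0)=(g,b_s)$, where
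$\|b_s\|_2\le C_0$. Let $\beta_j(s)$ be the $L_2$ norm of $b_s$ on the
shell $2^j<|y|<2^{j+1}$, so that $\sum_j\beta_j(s)^2\le C_0^2$.

Fix an integer $J$ and a nonzero function $\chi_0\in C_0^\infty(1,2)$,
$\chi_0\ge0$. For $|j|\le J$ and $\Lambda\le\la\le2\Lambda$ put
$$
t_j=2^{-j}\sqrt\Lambda,\qquad z=\la+it_j=\zeta^2,\qquad
\psi(y)=e^{-i\zeta|y|}\chi_0(2^{-j}|y|).
$$
Then $0<\Im\zeta\le2^{-j-1}$. By \eqref{wave},
$\|(L-z)\psi\|_2\ls2^{j/2}\sqrt\Lambda$ once $\Lambda$ is large enough in
terms of $J$ and $q$. The constants here and below do not depend on $J$.

At $x=0$ the left side of \eqref{id} has modulus
$$
\int\frac{v(|y|)\chi_0(2^{-j}|y|)}{4\pi|y|}\,dy\ge c\,4^jv(2^{j+1}).
$$
Let $P_j(s)=t_j/(\pi(s^2+t_j^2))$ be the Poisson kernel. The function
$(L-z)\psi$ is supported in the $j$th shell, so the right side of
\eqref{id} has modulus at most
$\pi t_j^{-1}\|(L-z)\psi\|_2\,(P_j*\beta_j)(\la)$. By Jensen's inequality,
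$$
2^jv(2^{j+1})^2\ls(P_j*\beta_j^2)(\la).
$$
The mean of the right side over $\Lambda\le\la\le2\Lambda$ does not exceed
$\Lambda^{-1}\int_0^{3\Lambda}\beta_j^2\,ds+C_0^2t_j/\Lambda$. Summing over
$j$ and letting $\Lambda\to\infty$, we get
$\sum_{|j|\le J}2^jv(2^{j+1})^2\ls C_0^2$. As $J$ is arbitrary and $v$ is
monotone, $v\in L_2(0,\infty)$. Theorem 3 is proved.

\vskip 1cm
{\bf \S 5. The case of a bounded domain.}
\medskip

Let $L$ and $L_0$ now be the operators $-\Delta+q$ and $-\Delta$ with the
Dirichlet condition in a bounded open set $\Omega\subset\R^2$. Then
$B_\la f$ is the difference of the partial sums of two eigenfunction
series. The literal analogue of $(E_2)$ is false. Indeed, for the square
$(0,\pi)^2$ and $q\equiv1$, the operator $-B_\la$ with integer $\la$
projects onto an eigenspace of $L_0$, and these eigenspaces have
unbounded dimension. Equiconvergence survives in the mean square over
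$\la$, uniformly up to the boundary.

\begin{Theorem}
Let $\Omega\subset\R^2$ be any bounded open set and let
$q\in L_\infty(\Omega)$ be real. Then for every $f\in L_2(\Omega)$
$$
\lim_{\Lambda\to\infty}\ \sup_{x\in\Omega}\
\frac1\Lambda\int_0^\Lambda|B_\la f(x)|^2\,d\la=0 .
$$
\end{Theorem}

{\bf Proof.} Let $y_n$ be the orthonormal eigenfunctions of $L_0$. Let
$\nu_x$ be the measure that puts mass $|y_n(x)|^2$ at the $n$th
eigenvalue. The Dirichlet heat kernel is at most $(4\pi t)^{-1}$, so
$\nu_x([0,s])\ls s$ uniformly in $x$. In particular, the common domain of
$L$ and $L_0$ is continuously embedded in $C_b(\Omega)$. For $f$ in this
domain both series converge uniformly to $f$. It therefore suffices to
bound the mean in the theorem by $C\|f\|_2^2$.

Take $T=1$ and $\la\ge\la_1=1+2\|q\|_\infty$; smaller $\la$ are covered by
the embedding. By \eqref{dist},
$$
|R_0(z)h(x)|\ls D(\tau,\la)\|h\|_2,\qquad
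D(\tau,\la)^2:=\int\frac{d\nu_x(s)}{(\tau+|s-\la|)^2}.
$$
Statement 1, \eqref{int} and the identity $R=R_0-R_0qR$ give
$$
|B_\la f(x)|\ls\Big(D(1,\la)+\int_1^\infty D(\tau,\la)\frac{d\tau}\tau\Big)\|f\|_2 .
$$
Moreover,
$$
\frac1\Lambda\int_0^\Lambda D(\tau,\la)^2d\la\ls
\frac{\nu_x([0,2\Lambda])}{\Lambda\tau}
+\int_{s>2\Lambda}\frac{d\nu_x(s)}{(\tau+s)^2}\ls\frac1\tau .
$$
Minkowski's integral inequality now gives the required bound. Theorem 5 is
proved.

\end{document}
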